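\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\cP{{\cal P}}
\def\cF{{\cal F}}
\def\Lip{\mathrm{Lip}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{rem}{\medskip\noindent{\it Remark}: }{$\Diamond$\medskip}

\begin{document}
\title{{\bf Which Wright-Fisher filters are computable,\\ and with how many components?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Wright-Fisher diffusion with $K$ alleles, irreducible mutation matrix and polynomial mean fitness is observed through multinomial samples of size $N$, taken every $\Delta$ units of time. Its filters are known to be finite mixtures of conjugate distributions when there is no selection and mutation is parent independent. We prove that both conditions are necessary. If either fails, no countable class of distributions gives a computable filter for all sampling intervals, and no class generated by one prior with full support does so even for a single interval. In the computable case, we find the least number of fixed components that reproduce the prediction filters within $\varepsilon$, for all times and all data. It is equivalent to $(6N\Delta^{-1}\log(1/\varepsilon))^{(K-1)/3}/(K-1)!$, and an explicit recursion on Dirichlet mixtures attains this rate.
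\end{abstract}

\noindent{\bf Running title:} Computable Wright-Fisher filters.

\section{Introduction}
Let $x(t)$ be the vector of frequencies of $K\ge2$ alleles in a large population. We model it by the diffusion on the simplex $S=\{x\in[0,1]^K:\sum_i x_i=1\}$ with generator
\begin{equation}\label{wf}
L\phi=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j\phi+\sum_{i,j}x_jq_{ji}\,\partial_i\phi+\Gamma(w,\phi),
\qquad
\Gamma(\phi,\psi)=\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\phi\,\partial_j\psi .
\end{equation}
The mutation matrix $(q_{ij})$ is the generator of an irreducible Markov chain on $\{1,\ldots,K\}$. The polynomial $w$ describes selection. It has degree one for genic selection and degree two for diploid selection; for $K=2$, every polynomial frequency-dependent selection has this form. The model is {\em neutral} if $w$ is constant on $S$. Mutation is {\em parent independent} if $q_{ji}=\alpha_i/2$ for all $j\ne i$, for some $\alpha_1,\ldots,\alpha_K>0$. The states $X_n=x(n\Delta)$ are hidden. Conditionally on them, the data $Y_n$ are independent multinomial samples of size $N\ge1$:
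\begin{equation}\label{mult}
P(Y_n=y\,|\,X_n=x)=\binom Ny x^y,\qquad y\in\N^K,\quad |y|=N,
\end{equation}
where $x^y=\prod_i x_i^{y_i}$ and $|y|=\sum_i y_i$.

Chaleyat-Maurel and Genon-Catalot (2006) call a filter computable when the conditional laws of the hidden state remain finite mixtures of distributions from a given class. In their 2009 paper, they prove this property for the neutral two-allele model and a class of Beta distributions. Papaspiliopoulos and Ruggiero (2014) extend it by duality to $K$ neutral alleles with parent independent mutation; see Papaspiliopoulos {\em et al.} (2016) for infinitely many alleles and Kon Kam King {\em et al.} (2021) for smoothing. These results give sufficient conditions. With selection, the known dual processes have births and produce infinite mixtures, both for the transition (Barbour {\em et al.}, 2000; Sant {\em et al.}, 2026) and for the filters (Kon Kam King {\em et al.}, 2024; Boetti and Ruggiero, 2024). This does not exclude that another class, or a special value of $\Delta$, might give finite mixtures.

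A second question is the size of the mixtures, which typically grows like $n^K$ in these algorithms. Chaleyat-Maurel and Genon-Catalot (2009) remark that few weights are appreciable, and Kon Kam King {\em et al.} (2021) confirm this numerically. Malgieri {\em et al.} (2026, Proposition 3.1) bound by $Ce^{-cm^2}$ the weight left on components of degree larger than $m$ after one prediction step. We know of no earlier lower bound on the number of components required.

We address both questions. Theorem \ref{char} turns the computability theorem into an equivalence over the whole family (\ref{wf}). It does not assume reversibility, a particular dual process, or positivity of the weights. Theorem \ref{size} identifies the best accuracy achievable, uniformly in time and in the data, with a given number of components. For mixtures of degree $m$, this accuracy is $\exp(-\Delta m^3/(6N)+O(m^2))$.

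Section \ref{props} collects the properties of the diffusion that we need. Section \ref{conds} recalls the filtering recursion and discusses the classes of distributions under study. The two theorems are stated and proved in Section \ref{main}. The estimates on the diffusion are proved in the Appendix.

\section{Properties of the diffusion with mutation and selection.}\label{props}
The closure of $L$ on $C^2(S)$ generates a Feller semigroup $(P_t)$ on $C(S)$ (Ethier and Kurtz, 1986, Theorem 8.2.8), and $L(\phi\psi)=\phi L\psi+\psi L\phi+\Gamma(\phi,\psi)$. We use $x_1,\ldots,x_{K-1}$ as coordinates, so that $S\subset\C^{K-1}$. Let $\cP$ be the space of polynomials and $\cP_m$ the subspace of those of degree at most $m$. The monomials $x^k$, $k\in\N^K$, $|k|=m$, form a basis of $\cP_m$. We set $d=\max(1,\deg w)$ and write $\|\rho\|$ for the total variation norm of a finite signed measure. The positive constants $c,C$ may change from line to line.

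\begin{prop}\label{smooth}
For $t>0$ and $\phi\in C(S)$, the function $P_t\phi$ extends to an entire function, and
\begin{equation}\label{entire}
|L^kP_t\phi(z)|\le C_t^{k+1}\,k!\,\exp(C_t|z|^{d+1/2})\,\|\phi\|_\infty,\qquad k\ge0,\quad z\in\C^{K-1}.
\end{equation}
For $t\le1$, its Lipschitz constant on $S$ satisfies $\Lip(P_t\phi)\le Ct^{-1}\|\phi\|_\infty$.
\end{prop}

In particular, $t\mapsto P_t$ is analytic on $(0,\infty)$ in operator norm, and $x\mapsto\delta_xP_t$ is analytic on $S$ in total variation norm. Next, put
$$S_i=\{x\in S:x_i=0\},\qquad \beta_i(x)=2\sum_jx_jq_{ji}.$$
Mutation is parent independent if and only if each $\beta_i$ is constant on the face $S_i$.

\begin{prop}\label{stat}
There is a unique stationary distribution $\pi$. For some $D\ge1$, it has the following properties.
\begin{enumerate}
\item $\pi(B(x,r))\ge cr^D$ for all $x\in S$ and $r\le1$.
\item $\|P_t\phi\|_\infty\le Ct^{-D}\pi(|\phi|)$ for all $\phi\in C(S)$ and $t\le1$.
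\item For $\xi\in S_i$, we have $\sup\{\gamma\ge0: x_i^{-\gamma}\mbox{ is $\pi$-integrable near }\xi\}=\beta_i(\xi)$.
\end{enumerate}
\end{prop}

When all mutation rates are positive, Epstein and Mazzeo (2016) prove closely related heat kernel bounds relative to the measure $\prod_ix_i^{\beta_i(x)-1}dx$. The proofs in the Appendix need only irreducibility.

By the two propositions, $\rho P_t$ has a bounded density with respect to $\pi$ for every finite signed measure $\rho$ and every $t>0$. We denote it by $U_t\rho$. The map $U_t$ is bounded from measures to $L^\infty(\pi)$, and $U_{t+s}\rho=U_t(\rho P_s)$. Hence $t\mapsto U_t\rho$ and $x\mapsto U_t\delta_x$ are analytic with values in $L^\infty(\pi)$. Since $P_tL\phi=LP_{t/2}P_{t/2}\phi$, we also have
\begin{equation}\label{Lbound}
|\rho P_t(L\phi)|\le C_t\|\rho\|\,\pi(|\phi|),\qquad\phi\in C^2(S).
\end{equation}

\begin{lemma}\label{dense}
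Let $\mu$ be a probability whose support has non-empty interior, and let $\Delta>0$. The closure $H$ of $\{U_\Delta(f\mu):f\in\cP\}$ in $L^\infty(\pi)$ contains $C(S)$.
\end{lemma}
\begin{proof}
Let $\ell$ be a continuous linear form vanishing on $H$. The analytic function $F(x)=\ell(U_\Delta\delta_x)$ satisfies $\mu(fF)=0$ for all $f\in\cP$. So it vanishes on the support of $\mu$, hence on $S$. Thus $\ell(U_t\rho)=0$ for all $\rho$ and $t\ge\Delta$, and then for all $t>0$ by analyticity. Therefore $H$ contains every $U_t\rho$.

It remains to show that $U_t(\psi\pi)\to\psi$ in $L^\infty(\pi)$ as $t\to0$, for $\psi$ Lipschitz. Take $\phi\in C(S)$ with $\pi(|\phi|)\le1$, set $p=4D$, and let $p'$ be the conjugate exponent. For $t\le1$, interpolation between $L^1$ and $L^\infty$ gives $\|P_t\phi\|_{L^{p'}(\pi)}\le Ct^{-1/4}$. For the stationary diffusion, the Burkholder inequality gives $\|x(t)-x(0)\|_{L^p}\le Ct^{1/2}$. Consequently,
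$$|\pi(\psi P_{2t}\phi)-\pi(\psi P_t\phi)|=\big|E\big[(\psi(x(0))-\psi(x(t)))\,P_t\phi(x(t))\big]\big|\le C\,\Lip(\psi)\,t^{1/4}.$$
Summing over the times $t/2,t/4,\ldots$ yields $|\pi(\psi P_t\phi)-\pi(\psi\phi)|\le C\,\Lip(\psi)\,t^{1/4}$. Taking the supremum over $\phi$ gives the claim.
\end{proof}

Finally, recall that under parent independent mutation the diffusion is reversible, with $\pi(dx)\propto e^{2w(x)}\prod_ix_i^{\alpha_i-1}dx$. Then $(h\pi)P_t=(P_th)\pi$ for bounded $h$. If the model is also neutral, set $\theta=\sum_i\alpha_i$ and let $e_i$ be the unit vectors. A direct computation gives
\begin{equation}\label{death}
Lx^k=\frac12\sum_ik_i(k_i+\alpha_i-1)x^{k-e_i}-\lambda_{|k|}x^k,\qquad\lambda_j=\frac{j(j+\theta-1)}2 .
\end{equation}

\section{Conditions for computable filters.}\label{conds}
Let $\nu_{l|n:1}$ be the law of $X_l$ given $Y_1,\ldots,Y_n$. The exact and prediction filters obey
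$$\nu_{n|n:1}=\varphi_{Y_n}(\nu_{n|n-1:1}),\qquad\nu_{n+1|n:1}=\nu_{n|n:1}P_\Delta,\qquad\mbox{where}\quad\varphi_y(\nu)=\frac{x^y\nu}{\nu(x^y)}.$$
For a non-empty class $\cF$ of probabilities on $S$, the conditions of Chaleyat-Maurel and Genon-Catalot are the following.
\begin{itemize}
\item[(C1)] $\varphi_y(\nu)\in\cF$ whenever $\nu\in\cF$, $|y|=N$ and $\nu(x^y)>0$.
\item[(C2)] For each $\nu\in\cF$, the law $\nu P_\Delta$ is a finite mixture of elements of $\cF$.
\end{itemize}
We write $\cF(\mu)$ for the smallest class that contains $\mu$ and satisfies (C1). It consists of the posteriors $\mu_k=x^k\mu/\mu(x^k)$ with $|k|\in N\N$, and its linear span is $\cP\mu=\{f\mu:f\in\cP\}$.

A converse theorem must restrict the class in some way. Indeed, for a fixed $\Delta$, the countable class of all laws obtained from $\pi$ by finitely many up-dating and prediction steps satisfies (C1)-(C2) in any model, and is of no help for computation. The Beta class of Chaleyat-Maurel and Genon-Catalot (2009) has two features that rule out this construction. It is one countable class that serves for all $\Delta$, and it consists of the posteriors of one prior. We shall see that each feature alone characterizes the model.

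\section{Main results.}\label{main}
\begin{theo}\label{char}
For the model (\ref{wf})-(\ref{mult}), the following statements are equivalent.
\begin{itemize}
\item[(i)] The model is neutral and mutation is parent independent.
\item[(ii)] Some countable class satisfies (C1), and satisfies (C2) for every $\Delta>0$.
\item[(iii)] There exist one value $\Delta>0$, a probability $\mu$ whose support has non-empty interior, and a probability $\nu$, such that $\rho P_\Delta$ is a finite linear combination of elements of $\cF(\nu)$ for every $\rho\in\cF(\mu)$.
\end{itemize}
In this case, $\cF(\pi)$ satisfies (C1)-(C2) for every $\Delta>0$.
\end{theo}

Statement (iii) concerns a single prediction step. It allows negative weights, and it allows the base distribution to change during the step, as happens for the Gamma mixtures of Papaspiliopoulos and Ruggiero (2014).

That (i) implies the other statements is the known direction. By (\ref{death}), $P_\Delta x^k$ is a non-negative combination of the $x^l$ with $l\le k$. After multiplying $x^l$ by $(\sum_ix_i)^{|k|-|l|}=1$, all monomials have degree $|k|$. Reversibility then gives (C2) for $\cF(\pi)$.

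We turn to the converse. Under (iii), for every $f\in\cP$ there is $r_f\in\cP$ such that
\begin{equation}\label{rf}
(f\mu)P_\Delta=r_f\,\nu .
\end{equation}
Under (ii), we use the following fact.

\begin{lemma}\label{finite}
Assume (ii). For each $f\in\cP$, the measures $(f\pi)P_t$, $t\ge0$, span a finite-dimensional space, and $f\pi=\rho P_1$ for some finite signed measure $\rho$.
\end{lemma}
\begin{proof}
Let $W$ be the linear span of the class. It is stable under every $P_t$. It is stable under multiplication by the $x^y$, $|y|=N$, hence by all polynomials. Let $\rho\in W$. As $W$ is a countable union of finite-dimensional spaces, one of them contains $\rho P_t$ for uncountably many $t>0$. It then contains $\rho P_t$ for all $t>0$ by analyticity, and for $t=0$ by weak continuity. So the span $W_\rho\subset W$ of the orbit of $\rho$ has finite dimension. On $W_\rho$, $(P_t)$ is a continuous matrix semigroup, so $P_1$ is invertible there. If $\rho$ is a probability, then $T^{-1}\int_0^T\rho P_t\,dt\to\pi$ weakly, whence $\pi\in W_\rho$. Thus $f\pi\in W$, and the lemma follows.
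\end{proof}

\subsection{Mutation must be parent independent.}
Li {\em et al.} (1999) prove that reversibility forces parent independent mutation, and Handa (2002) relates reversibility to a quasi-invariance property. We derive a local quasi-invariance from computability, and show that it is incompatible with a varying boundary exponent. The same obstruction appears in Epstein and Mazzeo (2016) as a logarithmic singularity of the adjoint operator.

\begin{lemma}\label{flow}
Let $R$ be smooth in a neighbourhood $O$ of $\xi\in S_i$. Suppose that $\rho_0,\rho_1$ are finite signed measures such that $\pi/2\le\rho_0\le2\pi$, $\rho_1=R\rho_0$ on $O$, and $|\rho_j(L\phi)|\le C\pi(|\phi|)$ for $j=0,1$ and $\phi\in C^2(S)$. Then $\Gamma(R,\beta_i)(\xi)=0$.
\end{lemma}
\begin{proof}
Let $Z$ be the vector field $\Gamma(R,\cdot)$. For smooth $\phi$ supported in a fixed small neighbourhood of $\xi$,
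$$|\rho_0(Z\phi)|=|\rho_0(L(R\phi))-\rho_1(L\phi)-\rho_0(\phi LR)|\le C\rho_0(|\phi|).$$
Each $Zx_j$ is $x_j$ times a smooth function. So the local flow $\Phi_s$ of $Z$ preserves $S$, and multiplies $x_i$ by a factor bounded away from $0$ and $\infty$. For $\phi\ge0$ supported close to $\xi$ and $|s|$ small, we get
$$\Big|\frac d{ds}\rho_0(\phi\circ\Phi_s)\Big|=|\rho_0(Z(\phi\circ\Phi_s))|\le C\rho_0(\phi\circ\Phi_s).$$
By Gronwall's lemma, $\pi$ and its image under $\Phi_s$ are comparable up to constants on a fixed neighbourhood of $\xi$. Hence $x_i^{-\gamma}$ is $\pi$-integrable near $\xi$ if and only if it is so near $\Phi_s(\xi)$. Proposition \ref{stat}(3) gives $\beta_i(\Phi_s(\xi))=\beta_i(\xi)$, and we differentiate at $s=0$.
\end{proof}

\begin{prop}\label{pim}
Under (ii) or (iii), mutation is parent independent.
\end{prop}
\begin{proof}
Suppose that $\beta=\beta_i$ is not constant on $S_i$. The number $\Gamma(\beta,\beta)(\xi)$ is the variance of $2q_{ji}$ when $j$ has law $\xi$. It is therefore positive in the relative interior of $S_i$.

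Under (ii), Lemma \ref{finite} and (\ref{Lbound}) allow us to apply Lemma \ref{flow} with $\rho_0=\pi$ and $R=\beta$. This is a contradiction.

Assume (iii). The integral curve of $\Gamma(\beta,\cdot)$ starting at $\xi\in S_i$ is given by $\xi_j(s)\propto\xi_je^{2q_{ji}s}$, and it stays in $S_i$. There are $\delta>0$ and a non-empty relatively open set $V\subset S_i$ such that
\begin{equation}\label{gain}
\beta(\xi(1))-\beta(\xi)>2\delta,\qquad\xi\in V.
\end{equation}
By Lemma \ref{dense}, we can choose $f_0,f_1\in\cP$ such that $u_j=U_\Delta(f_j\mu)$ satisfy $1/2\le u_0\le2$ and $|u_1/u_0-\beta|\le\delta$, $\pi$-a.e. Set $\rho_j=u_j\pi=r_{f_j}\nu$. The zero set of $r_{f_0}$ is $\rho_0$-null, hence $\pi$-null. So $u_1/u_0$ agrees $\pi$-a.e.\ with the rational function $R=r_{f_1}/r_{f_0}$. Write $R=p_1/p_0$ in lowest terms. Since $\pi$ has full support, $|R-\beta|\le\delta$ on $S\cap\{p_0\ne0\}$. In particular $R$ is bounded there, so $x_i$ does not divide $p_0$. We can thus pick $\xi\in V$ with $p_0(\xi)\ne0$.

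By (\ref{Lbound}) and Lemma \ref{flow}, $\Gamma(R,\beta)=0$ on $S_i\cap\{p_0\ne0\}$. The meromorphic function $s\mapsto R(\xi(s))$ therefore has zero derivative, and is constant. It follows that $|\beta(\xi(s))-\beta(\xi)|\le2\delta$ for all $s$ outside a discrete set, hence for all $s$. This contradicts (\ref{gain}).
\end{proof}

\subsection{Selection must vanish.}
We may now use reversibility. Write $L=L_0+\Gamma(w,\cdot)$; the operator $L_0$ does not raise degrees. Let $[p]_n$ denote the homogeneous part of degree $n$ of a polynomial $p$. In our coordinates,
$$\Gamma(g,p)=\sum_{i<K}x_i\,\partial_ig\,\partial_ip-\Big(\sum_{i<K}x_i\partial_ig\Big)\Big(\sum_{i<K}x_i\partial_ip\Big).$$
So, if $\deg g\le d$ and $\deg p\le n$, then $\Gamma(g,p)$ has degree at most $n+d$, and Euler's identity gives
\begin{equation}\label{top}
[\Gamma(g,p)]_{n+d}=-dn\,[g]_d\,[p]_n .
\end{equation}

\begin{lemma}\label{exp}
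Assume (iii). The densities $h_f=U_\Delta(f\mu)$, $f\in\cP$, are entire. There is a complex polynomial $g$ of degree at most $d$ such that $e^{-g}h_f$ is a polynomial for every $f\in\cP$.
\end{lemma}
\begin{proof}
Let $t=\Delta/3$. By reversibility, $h_f=P_t(P_tU_t(f\mu))$, and the inner function $P_tU_t(f\mu)$ is continuous. So $h_f$ is entire and satisfies a bound of the form (\ref{entire}). Moreover, for each $z\in\C^{K-1}$, the linear form $u\mapsto P_{2t}u(z)$ is continuous on $L^\infty(\pi)$ and equals $1$ at $u=1$. By Lemma \ref{dense}, applied at time $t$, the functions $h_f$ have no common zero in $\C^{K-1}$.

By (\ref{rf}), $r_1h_f\,\pi=r_1r_f\,\nu=r_fh_1\,\pi$. Hence $r_1h_f=r_fh_1$ on $\C^{K-1}$, and $r_1\not\equiv0$. As there is no common zero, $r_1/h_1=r_f/h_f$ is holomorphic near every point. Thus $h_1$ divides the polynomial $r_1$ in the ring of entire functions. The zero set of an irreducible complex polynomial is irreducible as an analytic set, so $h_1$ has the same divisor as some factor $p$ of $r_1$. Therefore $h_1=pe^g$ with $g$ entire. By (\ref{entire}) and Hadamard's theorem, $g$ is a polynomial of degree at most $d$ on every complex line not contained in $\{p=0\}$. So it is such a polynomial on $\C^{K-1}$. Finally, $e^{-g}h_f=p\,r_f/r_1$ is both entire and rational, hence a polynomial.
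\end{proof}

The next lemma is the key step. With selection, the powers of $L$ grow too fast on $e^gp$ to be compatible with (\ref{entire}).

\begin{lemma}\label{degree}
Let $w$ be non-constant and let $g$ be a complex polynomial of degree at most $d$. There is $n_0$ with the following property. If a complex polynomial $p$ satisfies, for some $C$,
\begin{equation}\label{growth}
|L^k(e^gp)(z)|\le C^{k+1}k!\exp(C|z|^{d+1/2}),\qquad k\ge0,\quad z\in\C^{K-1},
\end{equation}
then $\deg p\le n_0$.
\end{lemma}
\begin{proof}
Let $p\ne0$ have degree $n$, and set
$$L_g=e^{-g}Le^g=L_0+\Gamma(w+g,\cdot)+v,\qquad v=L_0g+\Gamma(w,g)+\tfrac12\Gamma(g,g).$$
The polynomials $L_g^kp$ also obey the bound in (\ref{growth}), with another constant. Fix $z$, and apply Cauchy's inequality to $\zeta\mapsto L_g^kp(\zeta z)$ on the circle $|\zeta|=k^{2/(2d+1)}$. For all $k\ge1$ and $m\ge0$, this gives
\begin{equation}\label{cauchy}
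|[L_g^kp]_m(z)|\le C_z^{k}\,k^{\,k-2m/(2d+1)} .
\end{equation}

Suppose first that $d'=\deg v\ge d+1$. Then $[L_g^kp]_{n+kd'}=[v]_{d'}^k[p]_n$. At a point $z$ where neither factor vanishes, its modulus is at least $c^k$. But (\ref{cauchy}) bounds it by $C_z^kk^{-k/(2d+1)}$. So no $p\neq0$ satisfies (\ref{growth}) in this case.

Suppose now that $\deg v\le d$. By (\ref{top}), $0=[v]_{2d}=-d^2[g]_d([w]_d+[g]_d/2)$. Hence $[g]_d$ is $0$ or $-2[w]_d$, and $u:=[w+g]_d=\pm[w]_d$ is not zero. Using (\ref{top}) again,
$$[L_g^kp]_{n+kd}=[p]_n\prod_{j=0}^{k-1}\big([v]_d-d(n+jd)\,u\big).$$
There is $n_0$, depending only on $L$ and $g$, such that $[v]_d-dm\,u\not\equiv0$ for all $m>n_0$. If $n>n_0$, choose $z$ outside the zero sets of $u$, of $[p]_n$ and of these countably many polynomials. The right-hand side then has modulus at least $c^kk!$ at $z$. But (\ref{cauchy}) bounds it by $C_z^kk^{k/(2d+1)}$, a contradiction for large $k$.
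\end{proof}

\begin{proof}[End of the proof of Theorem \ref{char}]
By Proposition \ref{pim}, it remains to exclude a non-constant $w$. Under (ii), Lemma \ref{finite} and reversibility show that the functions $P_tx_1$, $t\ge0$, span a finite-dimensional space. This space contains every $L^kx_1$. But $\deg L^kx_1=1+kd$ by (\ref{top}), which is impossible. Under (iii), Lemmas \ref{exp} and \ref{degree} show that the $h_f$ span a finite-dimensional space. This contradicts Lemma \ref{dense}.
\end{proof}

\begin{rem}
The proof uses only the linear span of the class, so negative weights may also be allowed in (ii). The theorem does not cover classes of other types, such as general continuously parametrized families. For $K\ge3$, it does not cover frequency-dependent selection that is not of the form $\Gamma(w,\cdot)$.
\end{rem}

\subsection{The optimal number of components.}
We now assume (i), and that $X_1$ has law $\pi$. Then $\pi_k$ is the Dirichlet distribution with parameter $\alpha+k$. The best accuracy achievable with $M$ components is
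$${\cal E}(M)=\inf_{\dim V\le M}\ \sup_{n\ge0,\ y_1,\ldots,y_n}\ \inf_{\rho\in V}\|\nu_{n+1|n:1}-\rho\| ,$$
where $V$ ranges over linear spaces of finite signed measures. Thus the components are arbitrary but are chosen before the data are seen, while the weights may depend on the data in any way. Set
$$M_m=\dim\cP_m=\binom{m+K-1}{K-1},\qquad\Lambda_m=\sum_{0\le j<m/N}\lambda_{m-jN}=\frac{m^3}{6N}+O(m^2).$$

\begin{theo}\label{size}
There are constants $m_0$ and $C$, depending only on $\alpha$, $N$ and $\Delta$, such that the following holds for $m\ge m_0$.
\begin{enumerate}
\item The $M_m\times M_m$ matrices $A_y$ defined in (\ref{Ay}) have positive entries. Define probability vectors on $\{k\in\N^K:|k|=m\}$ by $\omega_0(k)=\binom mk\pi(x^k)$ and $\omega_n\propto\omega_{n-1}A_{y_n}$. Then $\tilde\nu_n=\sum_k\omega_n(k)\pi_k$ satisfies, for all $n$ and all data,
$$\Big\|\log\frac{d\tilde\nu_n}{d\nu_{n+1|n:1}}\Big\|_\infty\le C^me^{-\Delta\Lambda_{m+1}}.$$
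The same bound holds between $\varphi_{y_{n+1}}(\tilde\nu_n)$ and the exact filter $\nu_{n+1|n+1:1}$.
\item If $M<M_m$, then ${\cal E}(M)\ge m^{-Cm}e^{-\Delta\Lambda_m}$.
\end{enumerate}
Consequently, $-\log{\cal E}(M)=\Delta\Lambda_m+O(m\log m)$ for $M_{m-1}\le M<M_m$. As $\varepsilon\to0$, the least $M$ such that ${\cal E}(M)\le\varepsilon$ is
\begin{equation}\label{Meps}
\frac1{(K-1)!}\Big(\frac{6N}\Delta\log\frac1\varepsilon\Big)^{(K-1)/3}+O\Big(\Big(\log\frac1\varepsilon\Big)^{(K-2)/3}\Big).
\end{equation}
\end{theo}

The model of Chaleyat-Maurel and Genon-Catalot (2009) has $K=2$, $\alpha=(\delta'/2,\delta/2)$ and generator $4L$. With Bernoulli observations, their exact algorithm carries $(1+s)(1+n-s)$ Beta components after $s$ successes in $n$ trials. In their time scale, (\ref{Meps}) says that
$$\Big(\frac3{2\Delta}\log\frac1\varepsilon\Big)^{1/3}+O(1)$$
components are necessary and sufficient for accuracy $\varepsilon$ at all times.

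The last two assertions of the theorem follow directly from parts 1 and 2. We prove these after some preparation.

\subsubsection{Construction of the recursion.}
Markov's inequality on a convex body (Wilhelmsen, 1974) gives $\|\nabla p\|_\infty\le Cm^2\|p\|_\infty$ for $p\in\cP_m$. With Proposition \ref{stat}(1), it implies
\begin{equation}\label{nik}
\|p\|_\infty\le(m+1)^C\pi(|p|),\qquad p\in\cP_m .
\end{equation}
Let $\Pi_m$ be the orthogonal projection of $L^2(\pi)$ onto $\cP_m$, with $\Pi_m=0$ for $m<0$. Let ${\cal H}_j$ be the range of $\Pi_j-\Pi_{j-1}$, and let $Q_j(x,x')$ be the kernel of this projection. By (\ref{death}) and reversibility, $P_t=e^{-\lambda_jt}$ on ${\cal H}_j$. By (\ref{nik}), $|Q_j|\le(j+1)^C$. The transition density with respect to $\pi$ is thus the uniformly convergent series $p_\Delta=\sum_je^{-\lambda_j\Delta}Q_j$. We also use the expansion of Ethier and Griffiths (1993),
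$$P_\Delta(x,\cdot)=\sum_{j\ge0}d_j(\Delta)\sum_{|k|=j}\binom jkx^k\,\pi_k ,$$
where $(d_j(\Delta))_j$ is the law at time $\Delta$ of the death process with rates $\lambda_j$ started from infinity. Since $d_0(\Delta)>0$, there is $a\in(0,1)$ such that $a\le p_\Delta\le1/a$.

Consider the Bernstein-Durrmeyer operator $G_m\phi=\sum_{|k|=m}\binom mk\pi_k(\phi)\,x^k$. For $j\le m$, it acts on ${\cal H}_j$ as multiplication by
$$\gamma_{m,j}=\prod_{i=0}^{j-1}\frac{m-i}{m+\theta+i}.$$
This is classical (see Ditzian, 1995). Indeed, $G_m$ is symmetric in $L^2(\pi)$, and the Dirichlet and multinomial moment formulae show that $G_mp-\gamma_{m,j}p\in\cP_{j-1}$ for $p\in\cP_j$. Set
$$p^{(m)}=\sum_{j\le m}e^{-\lambda_j\Delta}Q_j,\qquad\hat p^{(m)}=\sum_{j\le m}\gamma_{m,j}^{-1}e^{-\lambda_j\Delta}Q_j .$$
We have $\gamma_{m,j}\to1$ as $m\to\infty$, and $\gamma_{m,j}^{-1}\le\gamma_{j,j}^{-1}\le2^{2j+\lceil\theta\rceil}$. So both kernels converge uniformly to $p_\Delta$. Choose $m_0\ge2$ such that both take values in $[a/2,2/a]$ for $m\ge m_0$. For $|k|=|l|=m$, define
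\begin{equation}\label{Ay}
A_y(k,l)=\binom ml\iint x^y\,\hat p^{(m)}(x,x')\,(x')^l\,\pi_k(dx)\,\pi(dx').
\end{equation}
These numbers are positive, and each is a finite sum of products of Dirichlet moments. The operator with kernel $\hat p^{(m)}$, followed by $G_m$, equals $\Pi_mP_\Delta$. Hence the densities $g_n$ of $\nu_{n+1|n:1}$ and $\tilde g_n$ of $\tilde\nu_n$ with respect to $\pi$ satisfy $g_0=\tilde g_0=1$ and
\begin{equation}\label{rec}
g_n=\frac{P_\Delta(x^{y_n}g_{n-1})}{\pi(x^{y_n}g_{n-1})},\qquad\tilde g_n=\frac{\Pi_mP_\Delta(x^{y_n}\tilde g_{n-1})}{\pi(x^{y_n}\tilde g_{n-1})}.
\end{equation}
Let ${\cal G}$ be the set of all the $g_n$, for all $n$ and all data. Its elements are polynomials with values in $[a,1/a]$ on $S$.

\subsubsection{The upper bound.}
An observation raises the degree by at most $N$. A component of degree $m$ has therefore been damped by about $m/N$ prediction steps, and this produces the cubic exponent. To make this precise, let $\tau_m=\sup_{g\in{\cal G}}\|g-\Pi_{m-1}g\|_{L^2(\pi)}$, so that $\tau_m\le1/a$ for all integers $m$. We have $x^y\,\Pi_{m-N-1}g\in\cP_{m-1}$, $0\le x^y\le1$, and $\pi(x^yg)\ge c$ for $g\in{\cal G}$. Thus (\ref{rec}) gives
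$$\tau_m\le Ce^{-\lambda_m\Delta}\tau_{m-N},\qquad m\ge1 .$$
By iteration, $\tau_m\le C^me^{-\Delta\Lambda_m}$. Using (\ref{nik}) and $\Lambda_{j+1}-\Lambda_j\ge j$, we obtain
\begin{equation}\label{tail}
\|g-\Pi_mg\|_\infty\le\sum_{j>m}(j+1)^C\tau_j\le C^me^{-\Delta\Lambda_{m+1}},\qquad g\in{\cal G}.
\end{equation}

To control the accumulation of errors, we follow Atar and Zeitouni (1997) and Le Gland and Oudjane (2004) in using Hilbert's projective metric
$${\sf h}(g,g')=\log\sup(g/g')+\log\sup(g'/g)$$
on positive continuous functions. By Birkhoff's theorem (1957), a positive linear map whose image has ${\sf h}$-diameter at most $b<\infty$ contracts ${\sf h}$ by the factor $\tanh(b/4)$. Since $a/2\le p^{(m)}\le2/a$, each map $g\mapsto\Pi_mP_\Delta(x^yg)$ contracts ${\sf h}$ by a factor $\vartheta<1$ depending only on $a$. For $y=y_n$, it sends $g_{n-1}$ to a multiple of $\Pi_mg_n$, and $\tilde g_{n-1}$ to a multiple of $\tilde g_n$. Therefore
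$${\sf h}(g_n,\tilde g_n)\le{\sf h}(g_n,\Pi_mg_n)+\vartheta\,{\sf h}(g_{n-1},\tilde g_{n-1}).$$
Both $g_n$ and $\Pi_mg_n$ are at least $a/2$. So (\ref{tail}) yields ${\sf h}(g_n,\tilde g_n)\le C^me^{-\Delta\Lambda_{m+1}}$ for all $n$. For probability densities, $|\log(\tilde g_n/g_n)|\le{\sf h}(g_n,\tilde g_n)$. Up-dating changes the ratio of the two densities only by a constant factor, so the same inequality holds afterwards. This proves part 1.

\subsubsection{The lower bound.}
Let ${\cal A}$ be the convex hull of ${\cal G}\cup(-{\cal G})$. The linear map $T_yg=P_\Delta(x^yg)$ sends each element of ${\cal G}$ to an element of ${\cal G}$ times a number in $[0,1]$. Hence $T_y{\cal A}\subset{\cal A}$. We show that ${\cal A}$ contains a ball of $\cP_m$.

The identities $p(x)=p(0)+\sum_{i<K}x_i\int_0^1\partial_ip(sx)\,ds$ and $1=\sum_{i\le K}x_i$ express any $p\in\cP_m$ as $\sum_{i\le K}x_ip_i$, with $p_i\in\cP_{(m-1)_+}$. By Markov's inequality, $\sum_i\|p_i\|_\infty\le(m+2)^C\|p\|_\infty$. Also, $P_\Delta$ is invertible on $\cP_m$, and (\ref{nik}) gives $\|P_\Delta^{-1}p\|_\infty\le(m+1)^Ce^{\lambda_m\Delta}\|p\|_\infty$. Applying the decomposition $N$ times to $P_\Delta^{-1}p$, we get
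$$p=\sum_{|y|=N}T_yp_y,\qquad p_y\in\cP_{(m-N)_+},\qquad\sum_y\|p_y\|_\infty\le(m+2)^Ce^{\lambda_m\Delta}\|p\|_\infty .$$
We iterate until only constants remain, and recall that $1\in{\cal G}$. For $m\ge2$, this shows that
\begin{equation}\label{ball}
p\in m^{Cm}e^{\Delta\Lambda_m}\|p\|_\infty\,{\cal A},\qquad p\in\cP_m .
\end{equation}

Now let $\dim V<M_m$, and suppose that every $g\pi$, $g\in{\cal G}$, is within $\varepsilon$ of $V$. By a dimension count, there is $p\in\cP_m$ with $\|p\|_\infty=1$ and $\rho(p)=0$ for all $\rho\in V$. Then $|\pi(pg)|\le\varepsilon$ for all $g\in{\cal G}$, hence for all $g\in{\cal A}$. By (\ref{nik}) and (\ref{ball}),
$$(m+1)^{-C}\le\pi(p^2)\le m^{Cm}e^{\Delta\Lambda_m}\,\varepsilon .$$
This proves part 2, and completes the proof of Theorem \ref{size}.

\section{Appendix}
\subsection{Proof of Proposition \ref{smooth}.}
{\em The dual process.} We use the standard function-valued dual (see Ethier and Kurtz, 1993). Let $I=\{1,\ldots,K\}$. For a function $F$ on $I^n$, $n\ge1$, set $\langle F,x\rangle=\sum F(i_1,\ldots,i_n)x_{i_1}\cdots x_{i_n}$.

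The selective drift is $x_i(s_i-\sum_jx_js_j)$, where the $s_i=\partial_iw$ have degree at most $d-1$. Adding a common constant to the $s_i$, we may write $s_i(x)=\sum s(i,j_2,\ldots,j_d)x_{j_2}\cdots x_{j_d}$ on $S$, with non-negative coefficients. For $\sigma\ge1$ large enough, define a Markov kernel from $I^{d+1}$ to $I$ as follows. Given $(j_0,\ldots,j_d)$, replace $j_0$ by $j_1$ with probability $s(j_1,\ldots,j_d)/\sigma$, mutate it to $i\ne j_0$ with probability $q_{j_0i}/\sigma$, and otherwise keep it. Let $\Psi_aF$ be the function of $n+d$ variables obtained by applying this kernel to the $a$-th variable of $F$. Let $\Theta_{ab}F$ be the function of $n-1$ variables obtained by identifying variables $a$ and $b$. Neither operation increases the supremum norm, and
$$L\langle F,\cdot\rangle=\sum_{a<b}\langle\Theta_{ab}F,\cdot\rangle+\sigma\sum_a\langle\Psi_aF,\cdot\rangle-\ell_n\langle F,\cdot\rangle,\qquad\ell_n=\binom n2+\sigma n .$$
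Let $(F_t)$ start from $F$, and undergo each $\Theta_{ab}$ at rate $1$ and each $\Psi_a$ at rate $\sigma$. Its number of variables $n_t$ jumps from $n$ to $n-1$ at rate $\binom n2$, and to $n+d$ at rate $\sigma n$. It is dominated by a linear birth process, and $\|F_t\|_\infty\le\|F\|_\infty$. So the duality theorem (Ethier and Kurtz, 1986, Section 4.4) applies:
\begin{equation}\label{dual}
P_t\langle F,\cdot\rangle(x)=E\langle F_t,x\rangle .
\end{equation}

{\em Moment bounds.} By Jensen's inequality, $(En_t)'\le-(En_t)^2/2+C\,En_t$. Hence $En_t\le C/t$ for $t\le1$, whatever the initial value. Next, let $r\ge2$, $n_*=2+8\sigma r^d$ and $A=n_*^2r^{n_*}$. The generator of $(n_t)$, applied to $r^n$, is at most
$$r^n\big(-n(n-1)/4+\sigma nr^d\big)\le-n^2r^n/8+A .$$
By stopping, $Er^{n_t}\le r^{n_0}+At$. As this holds for every $r\ge2$, Dynkin's formula is valid for $r^n$. Put $v(t)=\log_rEr^{n_t}$. The function $u\log^2u$ is convex on $[1,\infty)$, so Jensen's inequality gives $v'\log r\le-v^2/8+Ar^{-v}$. This is at most $-v^2/16$ when $v\ge\log_rA$, because $\log_rA\ge4$. Therefore $v(t)\le\max(\log_rA,16t^{-1}\log r)$. Whatever the initial value, we thus have
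\begin{equation}\label{expmom}
Er^{n_t}\le\exp(C_tr^{d+1/2}),\qquad r\ge2 .
\end{equation}

For $F$ on $I^n$, we have $\Lip\langle F,\cdot\rangle\le Cn\|F\|_\infty$ on $S$, and $|\langle F,z\rangle|\le\|F\|_\infty(\sum_{i\le K}|z_i|)^n$, where $z_K=1-\sum_{i<K}z_i$. Every $\phi\in C(S)$ is the uniform limit of its Bernstein polynomials, which have the form $\langle F,\cdot\rangle$ with $\|F\|_\infty\le\|\phi\|_\infty$. By (\ref{dual}), the moment bounds and Montel's theorem, we obtain the Lipschitz estimate, the entire extension, and (\ref{entire}) for $k=0$.

{\em Powers of $L$.} Let ${\cal X}$ be the Banach space of sequences $(F^{(n)})_{n\ge1}$, where $F^{(n)}$ is a complex function on $I^n$, with norm $\sum_n4^n\|F^{(n)}\|_\infty$. Let $J:{\cal X}\to C(S)$ be the bounded map that sends such a sequence to $\sum_n\langle F^{(n)},\cdot\rangle$. Let $\ell$ be multiplication by $\ell_n$ on level $n$, and let $B=\sum\Theta_{ab}+\sigma\sum\Psi_a$. On the domain of $\ell$, the operator ${\cal L}=B-\ell$ satisfies $J{\cal L}=LJ$. If $\zeta_0$ is large and $\mathrm{Re}\,\zeta\ge\zeta_0$, then
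$$\|B(\zeta+\ell)^{-1}\|\le\sup_n\frac{\binom n2/4+4^d\sigma n}{\zeta_0+\ell_n}\le\frac12 .$$
Hence $\|(\zeta-{\cal L})^{-1}\|\le2/|\zeta|$ on this half-plane. So ${\cal L}$ generates an analytic semigroup (Lunardi, 1995, Section 2.1), which satisfies $\|{\cal L}^ke^{t{\cal L}}\|\le C_t^{k+1}k!$ and $Je^{t{\cal L}}=P_tJ$. By (\ref{dual}), $P_t\langle F,\cdot\rangle$ is the image under $J$ of the sequence $(E[F_t;n_t=n])_n$, whose norm is at most $C_t\|F\|_\infty$ by (\ref{expmom}). Bernstein approximation now gives $\|L^kP_{2t}\phi\|_\infty\le C_t^{k+1}k!\,\|\phi\|_\infty$. Finally, we write $L^kP_{3t}\phi=P_t(L^kP_{2t}\phi)$ and apply the case $k=0$. \qed

\subsection{Proof of Proposition \ref{stat}.}
A stationary distribution exists by compactness. Let $\pi$ be any one of them.

{\em Part 1.} For $|k|=n$, the relation $\pi(Lx^k)=0$ gives
$$\Big(\binom n2+Cn\Big)\pi(x^k)\ge\sum_i\binom{k_i}2\pi(x^{k-e_i})+\sum_{i\ne j}k_iq_{ji}\,\pi(x^{k-e_i+e_j}).$$
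At least one moment of order $n$ is positive. By the last sum and irreducibility, all of them are. Let $b(k)=\binom nk\pi(x^k)$ and $b_n=\min_{|k|=n}b(k)$. Keeping only the first sum, we get $(n+C)b(k)\ge\sum_{i:k_i\ge1}(k_i-1)b(k-e_i)$. So $b_n\ge b_{n-1}(n-K)/(n+C)$ for $n>K$, whence $b_n\ge cn^{-C}$. By Hoeffding's inequality, $\binom nkx^k\le\exp(-2n\|x-k/n\|_\infty^2)$. Thus
$$\pi\{x:\|x-k/n\|_\infty\le r\}\ge cn^{-C}-e^{-2nr^2}.$$
For small $r$, take $n=\lceil r^{-3}\rceil$. Every point of $S$ is within $1/n$ of some $k/n$ in this norm, and part 1 follows.

{\em Part 2.} We use an iteration of Nash type. By part 1, $\|g\|_\infty\le r\,\Lip(g)+Cr^{-D}\pi(|g|)$ for $r\le1$. Take $g=P_{2t}\phi$ and $r=\eta t$, with $t\le1/2$ and $\eta\le1$. Proposition \ref{smooth} gives
$$(2t)^D\|P_{2t}\phi\|_\infty\le C\eta\,t^D\|P_t\phi\|_\infty+C\eta^{-D}\pi(|\phi|).$$
The quantity $\sup_{t\le1}t^D\|P_t\phi\|_\infty$ is finite, so choosing $\eta$ with $C\eta\le1/2$ proves part 2. In particular, any two stationary distributions are equivalent. If two of them differed, the positive and negative parts of their difference would be mutually singular stationary measures. Hence $\pi$ is unique.

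{\em Part 3.} Let $\gamma^*$ be the supremum in question. By part 1, $\gamma^*\le D$. Suppose that $\gamma^*\ne\beta_i(\xi)$. Then we can choose $\gamma\ge0$ and $0<\tau<1$ such that $x_i^{-\gamma}$ is integrable near $\xi$, $\gamma+\tau>\gamma^*$, and $\beta_i(\xi)\notin[\gamma,\gamma+\tau]$. Let $\chi\ge0$ be smooth and equal to $1$ near $\xi$. We take its support so small that $x_i^{-\gamma}$ is integrable on it, and that $\beta_i$ stays there at a positive distance from $[\gamma,\gamma+\tau]$, on one side. For $\eta,\varepsilon>0$, put
$$g(u)=\int_1^u(s+\eta)^{-\gamma}(s+\varepsilon)^{-\tau}ds .$$
On $[0,1]$ we have $|g(u)|+ug'(u)+u^2|g''(u)|\le Cu^{-\gamma}$, uniformly in $\eta$ and $\varepsilon$. Both $\Gamma(\chi,x_i)$ and $\Gamma(w,x_i)$ are $O(x_i)$. So, on the support of $\chi$,
$$2L\big(\chi\,g(x_i)\big)=\chi\,g'(x_i)\Big(\beta_i-\frac{\gamma x_i}{x_i+\eta}-\frac{\tau x_i}{x_i+\varepsilon}\Big)+O(x_i^{-\gamma}).$$
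The left-hand side has $\pi$-integral zero. Let $\eta\to0$ by dominated convergence, noting that if $\gamma>0$ then $x_i>0$ $\pi$-a.e.\ on the support of $\chi$. We obtain, uniformly in $\varepsilon$,
$$\Big|\pi\Big(\chi\,x_i^{-\gamma}(x_i+\varepsilon)^{-\tau}\Big(\beta_i-\gamma-\frac{\tau x_i}{x_i+\varepsilon}\Big)\Big)\Big|\le C .$$
The last factor has constant sign and is bounded away from zero. Letting $\varepsilon\to0$ shows that $x_i^{-\gamma-\tau}$ is integrable near $\xi$. This contradicts $\gamma+\tau>\gamma^*$. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Atar, R. and Zeitouni, O. (1997). Exponential stability for nonlinear filtering. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 33, 697-725.
\item Barbour, A.D., Ethier, S.N. and Griffiths, R.C. (2000). A transition function expansion for a diffusion model with selection. {\em Ann. Appl. Probab.} 10, 123-162.
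\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. {\em Trans. Amer. Math. Soc.} 85, 219-227.
\item Boetti, C. and Ruggiero, M. (2024). Filtering coupled Wright-Fisher diffusions. arXiv:2410.11429.
\item Chaleyat-Maurel, M. and Genon-Catalot, V. (2006). Computable infinite-dimensional filters with applications to discretized diffusion processes. {\em Stochastic Process. Appl.} 116, 1447-1467.
\item Chaleyat-Maurel, M. and Genon-Catalot, V. (2009). Filtering the Wright-Fisher diffusion. {\em ESAIM Probab. Stat.} 13, 197-217. arXiv:0707.0537.
\item Ditzian, Z. (1995). Multidimensional Jacobi-type Bernstein-Durrmeyer operators. {\em Acta Sci. Math. (Szeged)} 60, 225-243.
\item Epstein, C.L. and Mazzeo, R. (2016). Harnack inequalities and heat kernel estimates for degenerate diffusion operators arising in population biology. {\em Appl. Math. Res. Express}. arXiv:1406.1426.
\item Ethier, S.N. and Griffiths, R.C. (1993). The transition function of a Fleming-Viot process. {\em Ann. Probab.} 21, 1571-1590.
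\item Ethier, S.N. and Kurtz, T.G. (1986). {\em Markov Processes: Characterization and Convergence}. Wiley.
\item Ethier, S.N. and Kurtz, T.G. (1993). Fleming-Viot processes in population genetics. {\em SIAM J. Control Optim.} 31, 345-386.
\item Handa, K. (2002). Quasi-invariance and reversibility in the Fleming-Viot process. {\em Probab. Theory Related Fields} 122, 545-566.
\item Kon Kam King, G., Pandolfi, A., Piretto, M. and Ruggiero, M. (2024). Approximate filtering via discrete dual processes. {\em Stochastic Process. Appl.} 168. arXiv:2310.00599.
\item Kon Kam King, G., Papaspiliopoulos, O. and Ruggiero, M. (2021). Exact inference for a class of hidden Markov models on general state spaces. {\em Electron. J. Stat.} 15. arXiv:2006.03452.
\item Le Gland, F. and Oudjane, N. (2004). Stability and uniform approximation of nonlinear filters using the Hilbert metric and application to particle filters. {\em Ann. Appl. Probab.} 14, 144-187.
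\item Li, Z., Shiga, T. and Yao, L. (1999). A reversibility problem for Fleming-Viot processes. {\em Electron. Comm. Probab.} 4, 65-76.
\item Lunardi, A. (1995). {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser.
\item Malgieri, L.M., Ascolani, F., Giordano, M. and Ruggiero, M. (2026). Asymptotics and finite-sample bounds for prediction and smoothing in Wright-Fisher hidden Markov models. arXiv:2609.22444.
\item Papaspiliopoulos, O. and Ruggiero, M. (2014). Optimal filtering and the dual process. {\em Bernoulli} 20, 1999-2019.
\item Papaspiliopoulos, O., Ruggiero, M. and Span\`o, D. (2016). Conjugacy properties of time-evolving Dirichlet and gamma random measures. {\em Electron. J. Stat.} 10. arXiv:1607.02896.
\item Sant, J., Jenkins, P.A. and Ruggiero, M. (2026). A tractable transition function for the Wright-Fisher diffusion with selection via gamma duality. arXiv:2611.08623.
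\item Wilhelmsen, D.R. (1974). A Markov inequality in several dimensions. {\em J. Approx. Theory} 11, 216-220.
\end{list}}
\end{document}
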